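\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{ques}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\imm}[1]{\mathrm{Imm}_{#1}}
\newcommand{\ctype}{\mathrm{ctype}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\wgt}{\mathrm{wgt}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\snk}{\mathrm{snk}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\permmon}[2]{#1_{1,#2_1}\cdots #1_{n,#2_n}}

\begin{document}

\title{Monomial immanantal inequalities for $2$-nonnegative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a partition $\lambda$ of $n$, let $\phi^\lambda$ be the virtual character of
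the symmetric group $\sn$ corresponding to the monomial symmetric function
$m_\lambda$. The \emph{monomial immanant} of an $n\times n$ matrix
$A=(a_{i,j})$ is
\[
  \imm{\phi^\lambda}(A)=\sum_{w\in\sn}\phi^\lambda(w)\,\permmon aw .
\]
Stembridge asked [\emph{Canad.\ J.\ Math.}\ {\bf 44} (1992) pp.\ 1079--1099]
whether this number is nonnegative whenever $\lambda$ has at most $r$ parts and
all minors of $A$ of order at most $r$ are nonnegative. He observed that this is
so for $r=1$, and verified it for $r=2$ and $n\le5$. We settle the case $r=2$
for all $n$: the immanant $\imm{\phi^\lambda}$ is nonnegative on all matrices
having nonnegative entries and nonnegative $2\times2$ minors if and only if
$\lambda$ has at most two parts. The proof gives a subtraction-free formula in
terms of tableaux. The question remains open for $r\ge3$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

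A real matrix $A=(a_{i,j})$ is \emph{$r$-nonnegative} if all of its minors of
order at most $r$ are nonnegative, and is \emph{totally nonnegative} if this
holds for every $r$. In particular, $A$ is $2$-nonnegative when its entries are
nonnegative and satisfy
\begin{equation}\label{eq:tp2}
  a_{i,j}\,a_{i',j'}\ \ge\ a_{i,j'}\,a_{i',j}
  \qquad\text{for all } i<i',\ j<j'.
\end{equation}
This condition is much weaker than total nonnegativity. It is preserved by
entrywise products, and it allows negative determinants. For instance,
\begin{equation}\label{eq:example}
  \begin{bmatrix}2&2&1\\2&2&2\\1&2&2\end{bmatrix}
\end{equation}
is $2$-nonnegative and has determinant $-2$.

For a function $\theta:\sn\to\mathbb R$ and an $n\times n$ matrix $A$, the
\emph{$\theta$-immanant} of $A$ is
\begin{equation}\label{eq:immdef}
  \imm\theta(A)=\sum_{w\in\sn}\theta(w)\,\permmon aw .
\end{equation}
Stembridge~\cite{StemImm} showed that (\ref{eq:immdef}) is nonnegative when
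$\theta$ is an irreducible character and $A$ is totally nonnegative. He
conjectured~\cite[Conj.\,2.1]{StemConj} that the same is true of the
\emph{monomial traces} $\phi^\lambda$, which are indexed by partitions
$\lambda\vdash n$. He also asked whether the number $\ell(\lambda)$ of parts of
$\lambda$ bounds the order of the minors that
matter~\cite[Question\,2.9]{StemConj}.

\begin{ques}\label{q:stem}
If $A$ is $r$-nonnegative and $\ell(\lambda)\le r$, must we have
$\imm{\phi^\lambda}(A)\ge0$?
\end{ques}

Much is now known about totally nonnegative matrices. For matrices of zeros and
ones supported on a Ferrers board, the conjecture is the Stanley--Stembridge
conjecture~\cite{StanStem}, which Hikita~\cite{Hikita} proved. Its two-row case
had been obtained earlier by Abreu--Nigro~\cite{AN} and Rok--Szenes~\cite{RokSz}.
For arbitrary totally nonnegative matrices, Clearman, Shelton and
Skandera~\cite{CSS} treated shapes with two columns. Ganesh and
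Nguyen~\cite{GN} treated shapes with two rows, in a stronger form concerning
products of interval symmetrizers. According to
Pylyavskyy~\cite[\S1.2]{Pyl}, a preprint of Tang claims the conjecture for all
shapes.

Less is known about Question~\ref{q:stem}. Stembridge gave a positive answer for
$r=1$, for rectangles, and for $\lambda=(2,1,\dotsc,1)$, and he checked the case
$r=2$ for $n\le5$. Recently Dong, Wu and Gao~\cite[Thm.\,1.2]{DWG} proved the
following.

\begin{thm}\label{t:dwg}
Let $\lambda=(k,1,\dotsc,1)\vdash n$ be a hook with $r$ parts. Then
$\imm{\phi^\lambda}(A)\ge0$ for every $r$-nonnegative $n\times n$ matrix $A$.
\end{thm}

The usual tools of total nonnegativity do not apply to Question~\ref{q:stem}. An
$r$-nonnegative matrix need not factor into nonnegative bidiagonal matrices, nor
be the path matrix of a planar network. (See \cite[\S1]{CSB}.) Expansion in
Kazhdan--Lusztig immanants does not suffice either, since
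McNulty~\cite[\S1]{McN} found a $2$-nonnegative matrix at which one of the
Kazhdan--Lusztig immanants occurring in $\imm{\phi^{31}}$ is negative.

We will show that the answer to Question~\ref{q:stem} is positive for $r=2$ and
all $n$. In elementary terms, if $k>h\ge1$ and $k+h=n$, then every
$2$-nonnegative matrix satisfies
\begin{equation}\label{eq:elementary}
  kh\sum_{\ctype(w)=(k,h)}\permmon aw\ \ge\ n\sum_{\ctype(w)=(n)}\permmon aw ,
\end{equation}
where $\ctype(w)$ is the cycle type of $w$. We prove this in a form which also
contains the theorem of Ganesh and Nguyen. We do not resolve the question for
$r\ge3$.

Our argument resembles Skandera's proof~\cite{SkanHook} of the hook
immanantal inequalities for totally nonnegative matrices. There, an immanant is
expanded over families of paths in a planar network, and the families are grouped
by skeleton. Each family defines a poset, and the desired inequality follows from
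an injection between two sets of tableaux. Our proof has a similar form, but replaces
paths by objects called arcs, which are available for $2$-nonnegative matrices.
Our injection removes a closed subwalk from a cycle at the first opportunity.
Rok and Szenes~\cite{RokSz} used a cut of this kind for unit interval orders.
What is new here is the poset of arcs and its exchange operation, which make
such a cut possible without a network.

In Section~\ref{s:traces} we collect facts about monomial traces. In
Section~\ref{s:arcs} we define arcs and tableaux and construct the injection, and
in Section~\ref{s:2nn} we relate these to $2$-nonnegative matrices. The main
theorem and its consequences appear in Section~\ref{s:main}.

\section{Symmetric functions and two-row traces}\label{s:traces}

Write $[n]=\{1,\dotsc,n\}$. We multiply permutations from left to right, and we
extend each function on $\sn$ linearly to $\mathbb R[\sn]$. A \emph{trace} is a
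function which is constant on conjugacy classes. The Frobenius map
\[
  \theta\mapsto\frac1{n!}\sum_{w\in\sn}\theta(w)\,p_{\ctype(w)}
\]
is a linear isomorphism from traces to homogeneous symmetric functions of degree
$n$. (See \cite[Ch.\,7]{StanEC2}.) Let $\psi^\lambda$ and $\phi^\lambda$ be the
traces corresponding to the power sum $p_\lambda$ and to the monomial symmetric
function $m_\lambda$. The first of these is
\begin{equation}\label{eq:psi}
  \psi^\lambda(w)=\begin{cases}z_\lambda&\text{if }\ctype(w)=\lambda,\\
  0&\text{otherwise,}\end{cases}
\end{equation}
where $z_\lambda$ is the order of the centralizer of a permutation of cycle type
$\lambda$. Since $m_n=p_n$, we have $\phi^n=\psi^n$.

To treat partitions with two parts, we distinguish the cycle containing the
letter $1$. For positive integers $k$, $h$ with $k+h=n$, in either order, define
\begin{equation}\label{eq:xi}
  \xi^{k,h}(w)=\begin{cases}
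    h&\text{if $w$ has exactly two cycles, and $1$ lies in one of length $k$,}\\
    -1&\text{if $w$ is an $n$-cycle,}\\
    0&\text{otherwise.}\end{cases}
\end{equation}
These functions are not traces in general. Similar rooted functions appear in
\cite{AN} and, for hooks, in \cite{DWG}.

\begin{obs}\label{o:split}
Let $\lambda=(k,h)\vdash n$. Put $\kappa=1$ if $k>h$, and $\kappa=2$ if $k=h$.
Then we have
\begin{equation}\label{eq:split}
  \kappa\,\phi^\lambda=\psi^\lambda-\psi^n=k\,\xi^{k,h}+h\,\xi^{h,k}.
\end{equation}
\end{obs}
\begin{proof}
The first equality is the identity $p_kp_h=p_n+\kappa\,m_\lambda$. For the
second, both sides take the value $\kappa kh=z_\lambda$ at permutations of cycle
type $\lambda$, take the value $-n$ at $n$-cycles, and vanish elsewhere.
\end{proof}

Trace immanants have a generating function in terms of eigenvalues. Let $B$ be an
$N\times N$ matrix and put $X=\mathrm{diag}(x_1,\dotsc,x_N)$. For a symmetric
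function $g$, let $g[XB]$ be the value of $g$ at the eigenvalues of $XB$. This is
a polynomial in $x_1,\dotsc,x_N$, because $p_j[XB]=\tr((XB)^j)$. For a sequence
$\nu=(\nu_1,\dotsc,\nu_N)$ of nonnegative integers, let $B(\nu)$ be obtained from
$B$ by replacing row $i$ and column $i$ with $\nu_i$ adjacent copies, for each
$i$. Every minor of $B(\nu)$ is zero or is a minor of $B$ of the same order. Thus
$B(\nu)$ is $r$-nonnegative whenever $B$ is. The following identity is well
known. (See, e.g., \cite{GJ}.)

\begin{prop}\label{p:gf}
If the trace $\theta$ of $\sn$ corresponds to the symmetric function $g$, then
\[
  g[XB]=\sum_{\nu_1+\cdots+\nu_N=n}\imm\theta(B(\nu))\,
  \frac{x_1^{\nu_1}\cdots x_N^{\nu_N}}{\nu_1!\cdots\nu_N!}.
\]
\end{prop}
\begin{proof}
By linearity we may take $g=p_\lambda$. Suppose first that $N=n$. The coefficient
of $x_1\cdots x_n$ in $\prod_j\tr((XB)^{\lambda_j})$ is a sum over all ways to
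list the elements of $[n]$ and to cut the list into cycles of lengths
$\lambda_1,\lambda_2,\dotsc$. Each permutation of cycle type $\lambda$ arises
$z_\lambda$ times, so this coefficient is $\imm{\psi^\lambda}(B)$.

For general $N$ and $\nu$, apply this to $B(\nu)$ with $n$ new variables. The
effect on each polynomial $\tr((XB)^j)$ is to replace $x_i$ by the sum of the
$\nu_i$ variables attached to the copies of $i$. After this substitution, the
product of all $n$ new variables has coefficient $\nu_1!\cdots\nu_N!$ in
$x_1^{\nu_1}\cdots x_N^{\nu_N}$, and has coefficient $0$ in every other monomial.
\end{proof}

\section{Arcs, posets, and tableaux}\label{s:arcs}

Fix $n\ge2$, and call the elements of $[n-1]\times[n-1]$ \emph{cells}. For
$i,j\in[n]$ define
\[
  Q(i,j)=\{(u,v)\in[n-1]\times[n-1]\mid u\ge i,\ v\ge j\}.
\]
An \emph{arc} is a triple $\alpha=(i,j,S)$ with $i,j\in[n]$ and
$S\subseteq Q(i,j)$. We call $\src(\alpha)=i$ its \emph{source},
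$\snk(\alpha)=j$ its \emph{sink}, and the elements of $S$ its \emph{marks}. Write
\begin{equation}\label{eq:order}
  (i,j,S)\prec(i',j',S')
  \quad\text{if some $(u,v)\in S$ satisfies $u<i'$ and $v<j'$.}
\end{equation}
This relation plays the role that nonintersection of paths plays in
\cite{SkanHook}. It depends on the larger arc only through its source and sink.

\begin{obs}\label{o:order}
Suppose that $\alpha\prec\beta$.
\begin{enumerate}
\item We have $\src(\alpha)<\src(\beta)$ and $\snk(\alpha)<\snk(\beta)$.
\item If $\src(\beta)\le\src(\gamma)$ and $\snk(\beta)\le\snk(\gamma)$, then
  $\alpha\prec\gamma$.
\end{enumerate}
In particular, $\prec$ is a strict partial order on arcs.
\end{obs}
\begin{proof}
Let $(u,v)$ be a mark of $\alpha$ as in (\ref{eq:order}). Then
$\src(\alpha)\le u<\src(\beta)$ and $\snk(\alpha)\le v<\snk(\beta)$, which gives
(1). The same mark gives (2). Together these imply irreflexivity and
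transitivity.
\end{proof}

Two intersecting paths in a network may trade their final segments, as in the
arguments of Karlin--McGregor~\cite{KMG} and Lindstr\"om~\cite{Lin}. Arcs admit a
similar operation. Call a pair $(\alpha,\beta)$ of arcs \emph{exchangeable} if
\[
  \src(\alpha)<\src(\beta),\qquad\snk(\alpha)\ne\snk(\beta),\qquad
  \alpha\not\prec\beta .
\]
For such a pair $\alpha=(i,j,S)$, $\beta=(i',j',S')$, let $Z$ be the set of cells
$(u,v)$ satisfying $u\ge i'$ and $\min(j,j')\le v<\max(j,j')$, and define
\begin{equation}\label{eq:exchange}
\begin{gathered}
  T=(S\ssm Z)\cup(S'\cap Z),\qquad T'=(S'\ssm Z)\cup(S\cap Z),\\
  \ex(\alpha,\beta)=\big((i,j',T),\,(i',j,T')\big).
\end{gathered}
\end{equation}

\begin{lem}\label{l:exchange}
The map $\ex$ is an involution on the set of exchangeable pairs of arcs. It fixes
the two sources, interchanges the two sinks, and preserves the multiset union of
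the two sets of marks.
\end{lem}
\begin{proof}
We first check that $\ex(\alpha,\beta)$ is an exchangeable pair of arcs.

Suppose that $j<j'$. Then $S'$ does not meet $Z$, so $T=S\ssm Z$ and
$T'=S'\cup(S\cap Z)$. Since $\alpha\not\prec\beta$, every mark $(u,v)\in S$ with
$v<j'$ satisfies $u\ge i'$ and therefore lies in $Z$. Hence
$T\subseteq Q(i,j')$. Both $S'$ and $Z$ lie in $Q(i',j)$, so $T'$ does as well.
Since $j'>j$, Observation~\ref{o:order}\,(1) gives
$(i,j',T)\not\prec(i',j,T')$.

Suppose that $j>j'$. Then $S$ does not meet $Z$, so $T=S\cup(S'\cap Z)$ and
$T'=S'\ssm Z$. Both $S$ and $Z$ lie in $Q(i,j')$, so $T$ does as well. We also
have $T'\subseteq Q(i',j')\ssm Z=Q(i',j)$. Each $(u,v)\in T$ satisfies $v\ge j$ if
it belongs to $S$, and satisfies $u\ge i'$ if it belongs to $Z$. Thus again
$(i,j',T)\not\prec(i',j,T')$.

The set $Z$ depends only on $i'$ and $\{j,j'\}$, so it is the same for the new
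pair as for the old one. Since $\ex$ interchanges the sinks and the marks lying
in $Z$, and changes nothing else, the remaining claims follow.
\end{proof}

For example, when $n=4$ the arcs $(1,2,\{(1,3),(3,2)\})$ and $(2,3,\{(2,3)\})$
form an exchangeable pair with $Z=\{(2,2),(3,2)\}$. The exchange produces the
arcs $(1,3,\{(1,3)\})$ and $(2,2,\{(2,3),(3,2)\})$.

Define an \emph{arc family} to be a set of $n$ arcs having distinct sources and
distinct sinks. It is a poset under $\prec$. Its \emph{type} is the permutation
sending the source of each arc to its sink.

Now fix an integer $d\ge1$. The case $d=1$ suffices for Question~\ref{q:stem}.
A \emph{$d$-family} is a sequence $\pi=(\pi^1,\dotsc,\pi^d)$ of arc families,
called its \emph{layers}, and we put
\[
  \type(\pi)=\type(\pi^1)\cdots\type(\pi^d).
\]
The \emph{skeleton} of $\pi$ is the multiset containing one triple $(c,u,v)$ for
each $c\in[d]$, each arc of $\pi^c$, and each mark $(u,v)$ of that arc. Let
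$\Pi(M)$ be the set of $d$-families having skeleton $M$.

We arrange the arcs of a $d$-family in tableaux. A \emph{circuit} is a sequence
of arcs in which the sink of each arc is the source of the next, and the sink of
the last is the source of the first. Fix positive integers $k$, $h$ with $k+h=n$,
in either order, and put
\[
  K=kd,\qquad H=hd .
\]
A \emph{tableau of shape $(n)$} has one row, which is a circuit of length $K+H$.
A \emph{tableau of shape $(k,h)$} has two left-justified rows, which are circuits
of lengths $K$ and $H$. In both cases we require that
\begin{enumerate}
\item[(T1)] the first arc of the first row has source $1$,
\item[(T2)] for each $c\in[d]$, the $n$ arcs in the columns congruent to $c$
  modulo $d$ have distinct sources.
\end{enumerate}
The sinks of the arcs in (T2) are the sources of the arcs in the columns
congruent to $c+1$, so they are distinct too. These arcs therefore form an arc
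family $\pi^c$. We say that the tableau \emph{contains} the $d$-family
$(\pi^1,\dotsc,\pi^d)$, and we define its skeleton to be the skeleton of this
family.

\begin{obs}\label{o:count}
For each $d$-family $\pi$, the number of tableaux of shape $(k,h)$ containing
$\pi$, minus the number of tableaux of shape $(n)$ containing $\pi$, equals
$\xi^{k,h}(\type(\pi))$.
\end{obs}
\begin{proof}
Let $w=\type(\pi)$. A row of a tableau containing $\pi$ is determined by its
length and by the source $i$ of its first arc. The sources in columns
$1,d+1,2d+1,\dotsc$ are then $i,w(i),w^2(i),\dotsc$. The rows are circuits
satisfying (T2) exactly when these sequences list the distinct cycles of $w$.
Thus $\pi$ is contained in one tableau of shape $(n)$ if $w$ is an $n$-cycle, and
in none otherwise. It is contained in a tableau of shape $(k,h)$ exactly when $w$
has two cycles and $1$ lies in one of length $k$. In this case there are $h$
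choices for the first source of the second row.
\end{proof}

Let $V$ be a tableau of shape $(k,h)$ with rows $(\beta_1,\dotsc,\beta_K)$ and
$(\gamma_1,\dotsc,\gamma_H)$. Extend the second row periodically by
$\gamma_{s+H}=\gamma_s$. Since $d$ divides $H$, the arcs $\beta_s$ and $\gamma_s$
belong to the same layer. Call $s\in[K]$ a \emph{contact} of $V$ if
$\beta_s\not\prec\gamma_s$.

Suppose that $V$ has a contact, and let $t$ be the least one. We claim that
$(\beta_t,\gamma_t)$ is exchangeable. These are two arcs of one layer, so their
sources are distinct and so are their sinks. The inequality
$\src(\beta_t)<\src(\gamma_t)$ follows from (T1) if $t=1$. If $t>1$, it follows
from $\beta_{t-1}\prec\gamma_{t-1}$ and Observation~\ref{o:order}\,(1). We may
therefore put $(\beta',\gamma')=\ex(\beta_t,\gamma_t)$ and splice the second row
into the first,
\begin{equation}\label{eq:splice}
  g(V)=(\beta_1,\dotsc,\beta_{t-1},\ \beta',\
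  \gamma_{t+1},\dotsc,\gamma_{t+H-1},\ \gamma',\ \beta_{t+1},\dotsc,\beta_K).
\end{equation}
By Lemma~\ref{l:exchange}, this is a tableau of shape $(n)$ with the same
skeleton as $V$. Call $V$ \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[(A1)] $V$ has no contact.
\item[(A2)] $V$ has least contact $t$, and the tableau
  $g(V)=(\alpha_1,\dotsc,\alpha_{K+H})$ satisfies
  $\alpha_s\not\prec\alpha_{s+H}$ for some $s$ with $1\le s\le t-H$.
\end{enumerate}
When $k\le h$, condition (A2) cannot hold, and the admissible tableaux are just
those whose columns increase in the order $\prec$.

\begin{lem}\label{l:bijection}
The map $g$ is a skeleton-preserving bijection from the set of inadmissible
tableaux of shape $(k,h)$ to the set of all tableaux of shape $(n)$.
Consequently, for each skeleton $M$, the sum
\begin{equation}\label{eq:skeletonsum}
  \sum_{\pi\in\Pi(M)}\xi^{k,h}(\type(\pi))
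\end{equation}
equals the number of admissible tableaux of shape $(k,h)$ having skeleton $M$.
\end{lem}
\begin{proof}
We construct the inverse map $f$. Let $U=(\alpha_1,\dotsc,\alpha_{K+H})$ be a
tableau of shape $(n)$. The last arc has sink $1$, so
$\alpha_K\not\prec\alpha_{K+H}$ by Observation~\ref{o:order}\,(1). Hence there is
a least index $t\in[K]$ with $\alpha_t\not\prec\alpha_{t+H}$, and we have
\begin{equation}\label{eq:chain}
  \alpha_s\prec\alpha_{s+H}\qquad\text{for } 1\le s<t .
\end{equation}
The arcs $\alpha_t$ and $\alpha_{t+H}$ belong to one layer, so their sources are
distinct and so are their sinks. Moreover,
\begin{equation}\label{eq:sources}
  \src(\alpha_t)<\src(\alpha_{t+H}).
\end{equation}
This follows from (T1) if $t=1$, and from the case $s=t-1$ of (\ref{eq:chain})
otherwise. Thus the pair is exchangeable, and we put
$(\beta,\gamma)=\ex(\alpha_t,\alpha_{t+H})$.

Let the first row of $f(U)$ be
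\[
  (\beta_1,\dotsc,\beta_K)=
  (\alpha_1,\dotsc,\alpha_{t-1},\ \beta,\ \alpha_{t+H+1},\dotsc,\alpha_{K+H}),
\]
and let its periodically extended second row be given by
\[
  \gamma_t=\gamma,\qquad \gamma_s=\alpha_s\quad\text{for } t<s<t+H .
\]
The arc $\beta$ has the source of $\alpha_t$ and the sink of $\alpha_{t+H}$,
while $\gamma$ has the source of $\alpha_{t+H}$ and the sink of $\alpha_t$. So
both rows are circuits. Column indices are unchanged modulo $d$, and the sources
in each layer are unchanged. Therefore $f(U)$ is a tableau of shape $(k,h)$.

We claim that $t$ is the least contact of $f(U)$. It is a contact because
$(\beta,\gamma)$ is exchangeable. Now let $s<t$, so that $\beta_s=\alpha_s$. Let
$s'$ be the index satisfying $t\le s'<t+H$ and $s'\equiv s\pmod H$. Then $s'>s$
and $s'-H<t$, so (\ref{eq:chain}) gives
\[
  \alpha_s\prec\alpha_{s+H}\prec\cdots\prec\alpha_{s'} .
\]
If $s'>t$, then $\gamma_s=\alpha_{s'}$, and we have $\beta_s\prec\gamma_s$. If
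$s'=t$, then $\gamma_s=\gamma$. This arc has the same sink as $\alpha_t$, and by
(\ref{eq:sources}) it has a greater source. Since $\alpha_s\prec\alpha_t$,
Observation~\ref{o:order}\,(2) again gives $\beta_s\prec\gamma_s$. This proves
the claim.

Since $\ex$ is an involution, the claim implies that $g(f(U))=U$. By
(\ref{eq:chain}), condition (A2) fails for $f(U)$, so $f(U)$ is inadmissible.

Conversely, let $V$ be an inadmissible tableau with rows $(\beta_s)$ and
$(\gamma_s)$. It has a least contact $t$. Write
$g(V)=(\alpha_1,\dotsc,\alpha_{K+H})$, and let $s<t$. If $s+H\le t$, then
$\alpha_s\prec\alpha_{s+H}$ because (A2) fails. Otherwise $t<s+H<t+H$, and since
$s$ is not a contact we have
\[
  \alpha_s=\beta_s\prec\gamma_s=\gamma_{s+H}=\alpha_{s+H}.
\]
On the other hand, $(\alpha_t,\alpha_{t+H})=\ex(\beta_t,\gamma_t)$ is
exchangeable, so $\alpha_t\not\prec\alpha_{t+H}$. Thus $f$ cuts $g(V)$ at the
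index $t$, and $f(g(V))=V$.

Finally, by Observation~\ref{o:count}, the sum (\ref{eq:skeletonsum}) is the
number of tableaux of shape $(k,h)$ with skeleton $M$, minus the number of
tableaux of shape $(n)$ with skeleton $M$. The bijection cancels the inadmissible
tableaux from this difference.
\end{proof}

For example, take $n=3$, $d=1$ and $(k,h)=(2,1)$. There are $8$ tableaux of shape
$(3)$ and $18$ of shape $(2,1)$. Two of the latter begin with the arc
$(1,3,\emptyset)$. These have least contact $1$ and are inadmissible. The other
sixteen have first row $\big((1,2,S),(2,1,S')\big)$ and second row
$\big((3,3,\emptyset)\big)$, where
\[
  S\subseteq\{(1,2),(2,2)\},\qquad S'\subseteq\{(2,1),(2,2)\}.
\]
Condition (A1) holds for the nine in which $S$ and $S'$ are both nonempty. If
$S=\emptyset$, the least contact is $1$ and the tableau is inadmissible. If
$S\ne\emptyset$ and $S'=\emptyset$, the least contact is $2$ and
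$\beta'=(2,3,\emptyset)$, so (A2) holds exactly when $S=\{(2,2)\}$. Thus there
are $10=18-8$ admissible tableaux.

\section{Applications to $2$-nonnegativity}\label{s:2nn}

Let $A$ be an $n\times n$ matrix with positive entries. Define
\begin{equation}\label{eq:y}
  y_{u,v}(A)=\frac{a_{u,v}\,a_{u+1,v+1}}{a_{u,v+1}\,a_{u+1,v}}-1,
  \qquad
  \rho(A)=\prod_{i=1}^n\frac{a_{i,n}\,a_{n,i}}{a_{n,n}},
\end{equation}
where $(u,v)$ is any cell. Then $\rho(A)>0$, and if $A$ is $2$-nonnegative then
$y_{u,v}(A)\ge0$ by (\ref{eq:tp2}). The next proposition expresses each entry of
$A$ as a sum over arcs, just as an entry of a path matrix is a sum over paths. It
is a multiplicative form of the standard decomposition of a Monge matrix. (See,
e.g., \cite{RW}.)

\begin{prop}\label{p:entries}
If $A$ has positive entries, then for all $i,j\in[n]$ we have
\[
  a_{i,j}=\frac{a_{i,n}\,a_{n,j}}{a_{n,n}}
  \sum_{S\subseteq Q(i,j)}\ \prod_{(u,v)\in S}y_{u,v}(A).
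\]
\end{prop}
\begin{proof}
The sum equals $\prod_{(u,v)\in Q(i,j)}(1+y_{u,v}(A))$. By (\ref{eq:y}), this
product telescopes in both indices to $a_{i,j}a_{n,n}/(a_{i,n}a_{n,j})$.
\end{proof}

For any $n\times n$ matrix $A$, define
\[
  D(A)=\sum_{w\in\sn}\permmon aw\;w\ \in\ \mathbb R[\sn],
\]
so that $\imm\theta(A)=\theta(D(A))$. Given matrices $A_1,\dotsc,A_d$ with
positive entries, define the \emph{weight} of a skeleton $M$ by
\[
  \wgt(M)=\prod_{(c,u,v)\in M}y_{u,v}(A_c),
\]
where factors are repeated according to their multiplicities. The weight of a
tableau is the weight of its skeleton. We obtain the following analog of the
expansion over skeletons of a planar network used in \cite[\S4]{SkanHook}.

\begin{prop}\label{p:expansion}
Let $A_1,\dotsc,A_d$ be $n\times n$ matrices with positive entries. For every
function $\theta:\sn\to\mathbb R$ we have
\begin{equation}\label{eq:expansion}
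  \theta\big(D(A_1)\cdots D(A_d)\big)=\rho(A_1)\cdots\rho(A_d)
  \sum_M\wgt(M)\sum_{\pi\in\Pi(M)}\theta(\type(\pi)).
\end{equation}
In particular, for positive integers $k$, $h$ with $k+h=n$ we have
\begin{equation}\label{eq:formula}
  \xi^{k,h}\big(D(A_1)\cdots D(A_d)\big)=\rho(A_1)\cdots\rho(A_d)\sum_V\wgt(V),
\end{equation}
where $V$ runs over the admissible tableaux of shape $(k,h)$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{p:entries} to each factor of $\permmon aw$. The prefactors
multiply to $\rho(A)$, whatever $w$ is. Choosing one subset of $Q(i,w_i)$ for
each $i$ amounts to choosing an arc family of type $w$. Thus the coefficient of
$w$ in $D(A)$ is $\rho(A)$ times a sum over arc families of type $w$, in which
each family contributes one factor $y_{u,v}(A)$ for each mark $(u,v)$ of each of
its arcs. Multiplying these expansions for $A_1,\dotsc,A_d$ and grouping the
$d$-families by skeleton gives (\ref{eq:expansion}). Lemma~\ref{l:bijection} then
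gives (\ref{eq:formula}).
\end{proof}

For example, the ten admissible tableaux found in Section~\ref{s:arcs} show that
\[
  \imm{\xi^{2,1}}(A)=a_{1,2}a_{2,1}a_{3,3}+a_{1,3}a_{2,2}a_{3,1}
  -a_{1,2}a_{2,3}a_{3,1}-a_{1,3}a_{2,1}a_{3,2}
\]
is equal to
\[
  \rho(A)\big[(y_{1,2}+y_{2,2}+y_{1,2}y_{2,2})(y_{2,1}+y_{2,2}+y_{2,1}y_{2,2})
  +y_{2,2}\big].
\]
The matrix (\ref{eq:example}) has $\rho(A)=2$, $y_{1,2}=y_{2,1}=1$ and
$y_{2,2}=0$, and both expressions equal $2$.

Matrices having zero entries can be handled by approximation.

\begin{lem}\label{l:dense}
Every nonzero $2$-nonnegative $n\times n$ matrix is a limit of $2$-nonnegative
matrices with positive entries.
\end{lem}
\begin{proof}
For $0<\varepsilon<1$, let $G=(\varepsilon^{|i-j|})_{i,j\in[n]}$. This matrix is
$2$-nonnegative, because $|i-j|+|i'-j'|\le|i-j'|+|i'-j|$ whenever $i<i'$ and
$j<j'$. If $A$ is $2$-nonnegative, then so is $GAG$ by the Cauchy--Binet formula.
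If also $A\ne0$, then $GAG$ has positive entries. Finally, $GAG$ tends to $A$ as
$\varepsilon\to0$.
\end{proof}

We next show that the bound $\ell(\lambda)\le r$ in Question~\ref{q:stem} cannot
be relaxed for any shape.

\begin{prop}\label{p:sharp}
If $\lambda\vdash n$ and $\ell(\lambda)>r\ge1$, then some $r$-nonnegative
$n\times n$ matrix $A$ satisfies $\imm{\phi^\lambda}(A)<0$.
\end{prop}
\begin{proof}
First let $B$ be any square matrix with $b_{1,1}\ne0$. Let $B'$ be the Schur
complement of $b_{1,1}$ in $B$, and put $X'=\mathrm{diag}(x_2,x_3,\dotsc)$. Fix
$x_2,x_3,\dotsc$ and let $x_1\to\infty$. The characteristic polynomial of $XB$,
divided by $-b_{1,1}x_1$, tends to that of $X'B'$. Hence all eigenvalues of $XB$
but one converge to those of $X'B'$. By considering the trace, we see that the
remaining eigenvalue is $b_{1,1}x_1+O(1)$. It follows that $m_\lambda[XB]$ has
degree at most $\lambda_1$ in $x_1$, and that the coefficient of
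$x_1^{\lambda_1}$ is
\begin{equation}\label{eq:peel}
  b_{1,1}^{\lambda_1}\;m_{(\lambda_2,\lambda_3,\dotsc)}[X'B'].
\end{equation}

Now let $\mu=(\lambda_{r+1},\lambda_{r+2},\dotsc)$, a partition of some $s\ge1$.
Since $\phi^\mu\ne0$, its immanant is nonzero at some permutation matrix.
Negating a row of this matrix if necessary, we obtain an $s\times s$ matrix $C$
with $\imm{\phi^\mu}(C)<0$. Let $W=(i^{j-1})$ be the $(r+s)\times r$ Vandermonde
matrix, all of whose minors are positive. Then $WW^{\mathsf T}$ has rank $r$, and
its minors of order at most $r$ are positive by the Cauchy--Binet formula. For
small $\varepsilon>0$, these minors remain positive in
\[
  B=WW^{\mathsf T}+\varepsilon\begin{bmatrix}0&0\\0&C\end{bmatrix}.
\]
The Schur complement of the leading $r\times r$ block of $B$ is $\varepsilon C$.

Apply (\ref{eq:peel}) $r$ times. The pivots are ratios of leading principal
minors of $B$ of order at most $r$, so they are positive. By
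Proposition~\ref{p:gf}, the coefficient of
$x_1^{\lambda_1}\cdots x_r^{\lambda_r}x_{r+1}\cdots x_{r+s}$ in $m_\lambda[XB]$ is
therefore a positive multiple of $\imm{\phi^\mu}(\varepsilon C)$, which is
negative. By the same proposition, this coefficient is also a positive multiple
of $\imm{\phi^\lambda}(A)$, where $A=B(\lambda_1,\dotsc,\lambda_r,1,\dotsc,1)$.
This matrix $A$ is $r$-nonnegative.
\end{proof}

\section{Main result and open problems}\label{s:main}

We can now answer Question~\ref{q:stem} for $r=2$.

\begin{thm}\label{t:main}
For a partition $\lambda\vdash n$, the following are equivalent.
\begin{enumerate}
\item The partition $\lambda$ has at most two parts.
\item Every $2$-nonnegative $n\times n$ matrix $A$ satisfies
  $\imm{\phi^\lambda}(A)\ge0$.
\item For every $d\ge1$, all $2$-nonnegative $n\times n$ matrices
  $A_1,\dotsc,A_d$ satisfy
  \[
    \phi^\lambda\big(D(A_1)\cdots D(A_d)\big)\ge0 .
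  \]
\end{enumerate}
Furthermore, if $\lambda=(k,h)$ and $A$ has positive entries, then
\begin{equation}\label{eq:main}
  \imm{\phi^\lambda}(A)=\frac{\rho(A)}\kappa
  \Big(k\sum_V\wgt(V)+h\sum_{V'}\wgt(V')\Big),
\end{equation}
where $\kappa$ is as in Observation~\ref{o:split}, and where $V$ and $V'$ run
over the admissible tableaux of shapes $(k,h)$ and $(h,k)$ with $d=1$.
\end{thm}
\begin{proof}
Statement (2) is the case $d=1$ of (3), and (2) implies (1) by
Proposition~\ref{p:sharp}. It remains to show that (1) implies (3).

If $\lambda=(n)$, then $\phi^\lambda=\psi^n$ takes only nonnegative values, and
$D(A_1)\cdots D(A_d)$ has nonnegative coefficients. So let $\lambda=(k,h)$. If
some $A_c$ is zero, then the product is zero. Otherwise, the evaluation in (3) is
a polynomial in the matrix entries, so by Lemma~\ref{l:dense} we may assume that
all entries are positive. Then every number $y_{u,v}(A_c)$ is nonnegative, and so
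is the weight of every tableau. By (\ref{eq:formula}), both $\xi^{k,h}$ and
$\xi^{h,k}$ are nonnegative at $D(A_1)\cdots D(A_d)$. By (\ref{eq:split}), so is
$\phi^\lambda$.

Taking $d=1$ in (\ref{eq:formula}) and applying (\ref{eq:split}) gives
(\ref{eq:main}).
\end{proof}

The block diagonal matrix $I\oplus J\oplus I$, where $J$ is a square matrix of
ones, is $2$-nonnegative. Its image under $D$ is the sum of all permutations of
an interval. Thus part (3) of Theorem~\ref{t:main} contains the two-row theorem
of Ganesh and Nguyen~\cite{GN} on products of such sums. Part (2) applies to
every entrywise product of totally nonnegative matrices. It also gives an
inequality for traces of powers.

\begin{cor}\label{c:trace}
For every square $2$-nonnegative matrix $B$ and all positive integers $k$, $h$,
we have
\[
  \tr(B^{k+h})\le\tr(B^k)\,\tr(B^h).
\]
More strongly, the polynomial $\tr((XB)^k)\,\tr((XB)^h)-\tr((XB)^{k+h})$ in
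$x_1,x_2,\dotsc$ has nonnegative coefficients.
\end{cor}
\begin{proof}
We may assume that $k\ge h$. The polynomial is then $\kappa\,m_{(k,h)}[XB]$. By
Proposition~\ref{p:gf}, its coefficients are positive multiples of the numbers
$\imm{\phi^{(k,h)}}(B(\nu))$, and each matrix $B(\nu)$ is $2$-nonnegative. Apply
Theorem~\ref{t:main}. For the first claim, set every $x_i$ equal to $1$.
\end{proof}

A second consequence concerns permutations whose positions are restricted on both
sides.

\begin{cor}\label{c:boards}
Let $b_1\le\cdots\le b_n$ and $c_1\le\cdots\le c_n$ be integers. Let $N_\lambda$
be the number of permutations $w\in\sn$ of cycle type $\lambda$ which satisfy
$b_i\le w_i\le c_i$ for all $i$. If $\lambda$ has two parts, then
$z_\lambda N_\lambda\ge n\,N_{(n)}$.
\end{cor}
\begin{proof}
Let $a_{i,j}$ be $1$ if $b_i\le j\le c_i$, and $0$ otherwise. Suppose that
$i<i'$, $j<j'$ and $a_{i,j'}=a_{i',j}=1$. Then
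\[
  b_i\le b_{i'}\le j<j'\le c_i\le c_{i'},
\]
so $a_{i,j}=a_{i',j'}=1$. Hence $A$ is $2$-nonnegative. By (\ref{eq:split}) and
Theorem~\ref{t:main}, we have
$z_\lambda N_\lambda-nN_{(n)}=\kappa\,\imm{\phi^\lambda}(A)\ge0$.
\end{proof}

When every $b_i$ equals $1$, Corollary~\ref{c:boards} is the two-row case of the
Stanley--Stembridge conjecture, and the matrix in its proof is totally
nonnegative. In general that matrix is not totally nonnegative, as the choice
$b_i=i-1$, $c_i=i+1$ shows for $n\ge3$.

Question~\ref{q:stem} now has a positive answer for hooks, for rectangles, and
for shapes with two rows. The smallest shape of none of these kinds is $(2,2,1)$.

\begin{prob}
Decide if $\imm{\phi^\lambda}(A)\ge0$ whenever $\lambda$ has three parts and $A$
is $3$-nonnegative.
\end{prob}

Our proof relies on the product formula behind Proposition~\ref{p:entries}, and
we know of no counterpart for minors of higher order.

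\begin{prob}
For $r\ge3$, find objects which play the role of arcs for $r$-nonnegative
matrices.
\end{prob}

Finally, an irreducible character $\chi^\lambda$ is a nonnegative combination of
monomial traces, but in general some of these have more than $\ell(\lambda)$
parts. Thus Theorem~\ref{t:main} does not directly give the corresponding
extension of the theorem in \cite{StemImm}.

\begin{prob}
Decide if $\imm{\chi^\lambda}(A)\ge0$ whenever $\lambda$ has two parts and $A$ is
$2$-nonnegative.
\end{prob}

\begin{thebibliography}{99}

\bibitem{AN}
A.~Abreu and A.~Nigro, Splitting the cohomology of Hessenberg varieties and
$e$-positivity of chromatic symmetric functions, arXiv:2304.10644.

\bibitem{CSB}
S.~Chepuri and M.~Sherman-Bennett, 1324- and 2143-avoiding Kazhdan--Lusztig
immanants and $k$-positivity, arXiv:2002.07851.

\bibitem{CSS}
S.~Clearman, B.~Shelton and M.~Skandera, Path tableaux and combinatorial
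interpretations of immanants for class functions on $S_n$, in
\emph{Proceedings of FPSAC 2011}.

\bibitem{DWG}
X.~Dong, T.~Wu and X.~Gao, On the nonnegativity of monomial immanants for hook
partitions, arXiv:2609.36665.

\bibitem{GN}
A.~M.~V.~Ganesh and S.~Nguyen, Stembridge's monomial characters conjecture for
two-row partitions, arXiv:2612.02797.

\bibitem{GJ}
I.~P.~Goulden and D.~M.~Jackson, Immanants, Schur functions, and the MacMahon
master theorem, \emph{Proc.\ Amer.\ Math.\ Soc.}\ {\bf 115} (1992) pp.\ 605--612.

\bibitem{Hikita}
T.~Hikita, A proof of the Stanley--Stembridge conjecture, arXiv:2410.12758.

\bibitem{KMG}
S.~Karlin and J.~McGregor, Coincidence probabilities,
\emph{Pacific J.\ Math.}\ {\bf 9} (1959) pp.\ 1141--1164.

\bibitem{Lin}
B.~Lindstr\"om, On the vector representations of induced matroids,
\emph{Bull.\ London Math.\ Soc.}\ {\bf 5} (1973) pp.\ 85--90.

\bibitem{McN}
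K.~McNulty, Hook monomial immanants are Kazhdan--Lusztig positive,
arXiv:2610.39021.

\bibitem{Pyl}
P.~Pylyavskyy, Cylindrical dimers and monomial immanants, arXiv:2611.29860.

\bibitem{RokSz}
A.~Rok and A.~Szenes, Eschers and Stanley's chromatic $e$-positivity conjecture
in length-2, arXiv:2305.00963.

\bibitem{RW}
R.~Rudolf and G.~J.~Woeginger, The cone of Monge matrices: extremal rays and
applications, \emph{Math.\ Methods Oper.\ Res.}\ {\bf 42} (1995) pp.\ 161--168.

\bibitem{SkanHook}
M.~Skandera, Hook immanantal inequalities for totally nonnegative matrices,
arXiv preprint, October 2025.

\bibitem{StanEC2}
R.~P.~Stanley, \emph{Enumerative Combinatorics}, vol.~2, Cambridge University
Press, 1999.

\bibitem{StanStem}
R.~P.~Stanley and J.~R.~Stembridge, On immanants of Jacobi--Trudi matrices and
permutations with restricted position, \emph{J.\ Combin.\ Theory Ser.\ A}
{\bf 62} (1993) pp.\ 261--279.

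\bibitem{StemImm}
J.~R.~Stembridge, Immanants of totally positive matrices are nonnegative,
\emph{Bull.\ London Math.\ Soc.}\ {\bf 23} (1991) pp.\ 422--428.

\bibitem{StemConj}
J.~R.~Stembridge, Some conjectures for immanants, \emph{Canad.\ J.\ Math.}\
{\bf 44} (1992) pp.\ 1079--1099.

\end{thebibliography}

\end{document}
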